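# A short proof of the adiabatic theorem for shape resonances

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hitrik, Mantile and Sjöstrand proved an adiabatic theorem for shape resonances on the line, to all orders and over very long times, in Helffer–Sjöstrand spaces. We give a short proof in the same spaces. It replaces their microlocal semiboundedness and resolvent theory by unitarity in $L^2$, Jost solutions and the maximum principle. It also gives a smaller error, and it requires only elementary size and sign conditions on the escape function.

## 1. Introduction

Let $P(t)=-h^2\partial_x^2+V(t,x)$ on $\mathbb R$, for $t$ in an interval $I\ni0$, and consider
$$(\varepsilon D_t+P(t))u=0,\qquad D_t=-i\partial_t.\tag{1}$$
A potential well in an island produces a shape resonance [HS, FLM], whose resonant state is not in $L^2$.

Adiabatic theorems for such states were proved by Abou Salem–Fröhlich [AF] and Elgart–Hagedorn [EH] for times shorter than the lifetime, and by Perelman [P] for times comparable to it. Faraj, Mantile and Nier [FMN] reached longer times after modifying the operator. The strongest result is that of Hitrik, Mantile and Sjöstrand [HMS, Theorem 1.6 = Theorem 9.5]. It treats (1) itself, to all orders, on intervals of length $\varepsilon^{-N}$. I know of no other proof of it.

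The proof in [HMS] makes $P(t)$ almost dissipative. This takes an infinite hierarchy of escape functions, a Fourier integral and Toeplitz calculus, and a rescaling. A further escape function then gives resolvent estimates.

We use none of this. The only data that must be propagated are compactly supported functions and $z$-derivatives of cut-off outgoing waves of energy $z$. Unitarity and one contour shift control the former. They also control the waves when $\operatorname{Im}z<0$ and when $\operatorname{Im}z>0$, and the maximum principle bridges the real axis.

### Hypotheses

These are the hypotheses of [HMS].

**(A1)** $V$ is real, smooth and bounded with all its derivatives. For $|x|\ge R_0$ it is independent of $t$. It extends holomorphically to $\{|\operatorname{Re}x|>R_0,\ |\operatorname{Im}x|<|\operatorname{Re}x|/R_0\}$ and tends to $0$ at infinity there.

**(A2)** There are energies $E_0(t)\in[E_1,E_2]\subset(0,\infty)$, bounded open intervals $O_t$ and compact sets $U_t\subset O_t$ such that:

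- $V-E_0$ is negative outside $\overline{O_t}$, positive on $O_t\setminus U_t$, and nonpositive on $U_t$;
- $U_t$ has diameter $0$ for the distance $d_t$ of the Agmon metric $(V-E_0)_+dx^2$;
- $\partial_xV\ne0$ on $\partial O_t$ (non-trapping).

The pairs $(V(t,\cdot),E_0(t))$ lie in a compact family of such pairs in $C_b^\infty\times[E_1,E_2]$. Hence all geometric constants below are uniform in $t$.

**(A3)** Put $S_t=d_t(U_t,\partial O_t)$ and fix $0<s_0<\inf S_t/4$. The Dirichlet realization $P_D(t)$ on $M_t=\{x\in O_t:d_t(x,\partial O_t)\ge s_0\}$ has a simple eigenvalue $\mu(t)=E_0(t)+o(1)$, continuous in $t$. Its distance to the other eigenvalues is at least $\delta$, where $\delta=\delta(h)$ is small and $\ln\delta\ge-o(1)/h$.

In [HMS] the gap is printed as centred at $E_0(t)$. Their resolvent bounds and their set $\Omega(t)$ use it centred at $\mu(t)$, as here.

### The spaces

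We write $\theta$ for the parameter called $\epsilon$ in [HMS], and put $K=[\sqrt{E_1},\sqrt{E_2}]$. Let $G(x,\xi)$ be real and smooth. It may depend on $h$ and $\theta$, and satisfies the following with uniform constants.

**(G1)** $|\partial_x^j\partial_\xi^kG|\le C_{jk}\langle x\rangle^{1-j}$, and $G$ is supported where $|x|\ge h/(C_0\theta)$ and $1/C_0\le|\xi|\le C_0$.

**(G2)** $G$ is odd in $\xi$, and $G\ge0$ where $x\xi>0$.

**(G3)** $G\ge|x|/C_0$ where $x\xi>0$, $|x|\ge C_0h/\theta$ and $\operatorname{dist}(|\xi|,K)\le1/C_0$.

A suitable cut-off of $x\xi$ is an example. So is the function $\upsilon G_{\rm sbd}$ of [HMS, §§8–9]. That function is odd and satisfies (G1). Its derivative along the classical flow is nonnegative, and is at least $c$ for energies near $[E_1,E_2]$ and $|x|\ge Ch/\theta$. Integrating along outgoing trajectories gives (G2) and (G3).

For $s=0,2$, the space $\mathcal H^s=H(\Lambda_{\theta G},\langle\xi\rangle^s)$ is the completion of $C_c^\infty$ in the norm $\|\langle\xi\rangle^se^{-F/h}Tu\|_{L^2(\mathbb R^2)}$, where
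$$Tu(x,\xi)=h^{-3/4}\ell^{1/4}\int e^{-(i\xi'(y-x)+\ell(y-x')^2)/h}\Big(1,\frac{y-x}{\langle x\rangle}\Big)\chi_0\Big(\frac{y-x}{\langle x\rangle}\Big)u(y)\,dy,\tag{2}$$
$$\ell=\frac{\langle\xi\rangle}{\langle x\rangle},\quad x'=x-\frac{\theta G_x}{2\ell},\quad \xi'=\xi-2\theta\ell G_\xi,\quad F=\theta G-\theta^2\Big(\ell G_\xi^2+\frac{G_x^2}{4\ell}\Big).$$
Here $\chi_0$ is a real cut-off with small support in $(-\frac14,\frac14)$, equal to $1$ on an interval $[-2a,2a]$.

This is the definition of [HS] with the square completed. There the phase is $(\alpha_x-y)\alpha_\xi+i\ell(\alpha_x-y)^2$ at $\alpha=(x+i\theta G_\xi,\xi-i\theta G_x)$, and the weight is $\theta(G-\xi G_\xi)$. Other admissible choices, including the norm of [HMS], are uniformly equivalent.

Put $\mathcal H=\mathcal H^0$ and $\mathcal D=\mathcal H^2$, and let $H_h^s$ be the semiclassical Sobolev space. We use three basic facts from [HS].

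**(S1)** $\|\langle\xi\rangle^sTu\|_{L^2}\asymp\|u\|_{H^s_h}$, and $\mathcal H^s$ embeds continuously in $H^s_{\rm loc}$.

**(S2)** $P(t):\mathcal D\to\mathcal H$ is bounded.

**(S3)** The form $\langle u,v\rangle=\int uv$ extends to a uniformly bounded bilinear form on $\mathcal H$.

Fact (S3) is the $L^2$ duality between $H(\Lambda_{\theta G})$ and $H(\Lambda_{-\theta G})$ [HS, Proposition 8.8]. Indeed, since $G$ is odd, (2) shows that complex conjugation exchanges these two spaces. By density, $P(t)$ is symmetric for the form.

Finally, apply the standard inequality $|f'|^2\le Cf$ for nonnegative functions to $G1_{x\xi>0}$, on the scale $\langle x\rangle$ in $x$ and $1$ in $\xi$. It gives $\ell G_\xi^2+G_x^2/\ell\le C|G|$, so
$$F=(1+O(\theta))\,\theta G.\tag{3}$$

### The result

A *solution* means a solution of (1) that is continuous in $\mathcal D$ and $C^1$ in $\mathcal H$.

**Theorem.** *There are $c_0,c_1>0$ such that the following holds for large $C_1,C_2$, small $h$, and*
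$$e^{-1/(C_1h)}\le\theta\le\min(h/C_2,\delta).\tag{4}$$

**(a)** *The operator $P(t):\mathcal D\to\mathcal H$ has exactly one eigenvalue $\lambda_0(t)$ in*
$$\Omega(t)=\{|z-\mu(t)|<\delta/2,\ \operatorname{Im}z>-c_0\theta\}.$$
*It is algebraically simple, and $|\lambda_0-\mu|\le Ce^{-(2S_t-7s_0)/h}$. It has an eigenfunction $e(t)$ with $\langle e,e\rangle=1$. Both are smooth in $t$.*

**(b)** *Put $\nu_0=e$. There are unique $\nu_j\in C^\infty(I;\mathcal D)$ and $\lambda_j\in C^\infty(I)$, for $j\ge1$, such that*
$$(P-\lambda_0)\nu_j=-D_t\nu_{j-1}+\sum_{i=1}^j\lambda_i\nu_{j-i},\qquad\langle\nu_j,e\rangle=0.\tag{5}$$
*We have $\lambda_1=0$, $\|e\|_{\mathcal D}\le C$ and, for $j+k\ge1$,*
$$\|\partial_t^k\nu_j\|_{\mathcal D}\le C_{jk}\theta^{-2j-k},\qquad|\partial_t^k\lambda_j|\le C_{jk}\theta^{1-2j-k}.\tag{6}$$

**(c)** *Let $N\ge1$ and $0<\varepsilon\le\theta^2$. Put*
$$\nu^{(N)}=\sum_{j=0}^N\varepsilon^j\nu_j,\qquad\lambda^{(N)}=\sum_{j=0}^N\varepsilon^j\lambda_j,\qquad u^{(N)}=e^{-\frac i\varepsilon\int_0^t\lambda^{(N)}}\nu^{(N)}.$$
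*There is a unique solution $u$ on $I\cap[0,\infty)$ with $u(0)=u^{(N)}(0)$. For $0\le t\le\varepsilon e^{c_1/\theta}$ it satisfies*
$$\|u(t)-u^{(N)}(t)\|_{\mathcal H}\le\exp\big(C_N\,t\,\varepsilon^N\theta^{-2N-1}\big)-1.\tag{7}$$

**This contains Theorems 1.5 and 1.6 of [HMS].** For a fixed small $\vartheta>0$, they use
$$\theta_\vartheta=(\theta/h)^\vartheta\theta,\qquad L=\frac{h}{\min(\theta_\vartheta^2,\ \theta_\vartheta\delta h)}\ \ge\ \frac h{\theta^2}\ \ge\ \frac1\theta.$$
Their spectral region has $\operatorname{Im}z\ge-\theta_\vartheta/C$. By (4), it lies in ours and contains $\lambda_0$. Their coefficient bounds are (6) with $L$ in place of $1/\theta$. They assume
$$\varepsilon^{1/2}L\ll1,\qquad\theta\le C\varepsilon^{1/N_0},\qquad(\sup I)\,\varepsilon^NL^{2N+1}\le C.$$
These give $\varepsilon\le\theta^2$ and, for small $h$,
$$(\sup I)/\varepsilon\le C\theta^{-N_0(N+1)}\le e^{c_1/\theta}.$$
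So (7) yields their conclusion $\|u-u^{(N)}\|_{\mathcal H}\le C(\sup I)\varepsilon^NL^{2N+1}$. Also $\|u^{(N)}(0)\|_{\mathcal H}\asymp1$, by (6) and $\langle\nu^{(N)},e\rangle=1$.

**What is new.** The main novelty is the proof. The statement also improves in three ways: $L$ is replaced by $1/\theta$, every $G$ satisfying (G1)–(G3) is allowed, and $t/\varepsilon$ may be as large as $e^{c_1/\theta}$.

Apart from (S1)–(S3), we quote only Agmon's estimates and the existence of the unitary propagator on $L^2$. The semiboundedness and resolvent theorems of [HMS] are neither used nor reproved.

Several devices are borrowed. The recursion (5) is standard [N, HMS], and the bordered problem (18) is a Grushin problem as in [HS]. Lemma 6 uses the pointwise energy method (see [DSh]). Using the maximum principle to cross the real axis is familiar from Tang–Zworski [TZ].

## 2. Jost solutions

Fix $0<\alpha<\pi/4$ with $\tan\alpha<1/R_0$. Fix $\eta>0$ with $3\eta\le1/C_0$ and $4\eta<\min K$, so small that the complex $2\eta$-neighbourhood of $K$ lies in
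$$Q=\{k:|k|>\eta,\ -\alpha/2<\arg k<\pi/2\}.$$
Put $Z=\{k^2:\operatorname{dist}(k,K)<\eta\}$. It contains $\Omega(t)$, since $\delta$ and $h$ are small.

Let $\Sigma=\{|\arg(x-R+2)|<\alpha\}$. Here $R>R_0+2$ is a constant so large that $|V|\le\eta^2$ on $\pm\Sigma$ and $O_t\subset(-R+2,R-2)$.

**Lemma 1.** *If $R$ is large enough, there is a holomorphic function $m(x,k)$ on $\Sigma\times Q$, with $|m-k|\le\eta$ and $m\to k$ as $x\to+\infty$, such that*
$$f_+(x,z)=\exp\Big(\frac ih\int_R^xm(y,k)\,dy\Big),\qquad z=k^2,$$
*solves $(P-z)f_+=0$. Moreover,*
$$|f_+(y+is,z)|\le|f_+(y,z)|\,e^{(-s\operatorname{Re}k+\eta|s|)/h}\qquad(y+is\in\Sigma),\tag{8}$$
$$|f_+(y,z)|\le Ce^{C|\operatorname{Im}z|y/h}\qquad(z\in Z,\ y\ge R-1).\tag{9}$$

*Proof.* With $m=k+q$, the equation reads $ihq'=2kq+V+q^2$. It is solved by a fixed point of
$$q(x)\mapsto\frac ih\int_0^{e^{i\alpha}\infty}e^{2ikw/h}(V+q^2)(x+w)\,dw.$$
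The kernel has $L^1$ norm at most $1/(2\eta\sin\frac\alpha2)$. So for large $R$ this map is a contraction on a small ball of bounded holomorphic functions, and $\sup|q|\le C\sup_\Sigma|V|$. The same bound on translates of $\Sigma$ shows that $q\to0$.

Integrating $m$ vertically gives (8). For real $k$ the flux $|f_+|^2\operatorname{Re}m$ is constant on the real axis, so $|f_+|\le C$ if also $z\in Z$. By Cauchy's inequality, $|\partial_km|\le2$ for $z\in Z$. This gives (9). ∎

If $\operatorname{Im}k>0$, then $f_+$ decays exponentially. Every solution that is square integrable at $+\infty$ is then a multiple of $f_+$, because the Wronskian of the two is constant and integrable.

Define $f_-$ in the same way on $-\Sigma$. Arguments on the two half-lines are symmetric, and we give them on the right.

Put $J=[-R,R]$. Choose a smooth $\psi$ equal to $0$ for $x\le R-1$ and to $1$ for $x\ge R$. The *outgoing waves* are $W_z^\pm=\psi(\pm x)f_\pm(x,z)$. By (9), for $z\in Z$ with $|\operatorname{Im}z|\le\theta$,
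$$(P(t)-z)W_z^\pm=g_z^\pm,\qquad\operatorname{supp}g_z^\pm\subset J,\qquad\|g_z^\pm\|_{L^2}\le Ch.\tag{10}$$
The function $g_z^\pm$ is smooth, holomorphic in $z$ and independent of $t$.

## 3. The evolution of outgoing data is bounded

This section uses only (A1) and (G1)–(G3). We take $C_2\ge4RC_0$, so that $|x|\ge4R$ on $\operatorname{supp}G$.

Let $\gamma_\kappa(y)=e^{-\kappa y^2}$ for $0\le\kappa\le1$. These factors serve only to check that a function of finite norm lies in the completion $\mathcal D$. Functions with Gaussian decay in $H^2$ do lie in $\mathcal D$, by (S1) and $|F|\le C|x|$.

**Lemma 2 (contour shift).** *Fix $\beta>0$. Let $x\ge4R$ and $\xi\in\mathbb R$, and let $u$ be holomorphic in $\Sigma$. Suppose that, for all $s$ of one fixed sign,*
$$e^{s\xi/h}|u(y+is)|\le M(y)\,e^{-\beta\langle\xi\rangle|s|/h}.$$
*Then, uniformly in $\kappa$,*
$$|T(\gamma_\kappa u)(x,\xi)|+|T(\gamma_\kappa Pu)(x,\xi)|\le Ce^{-cx\langle\xi\rangle/h}\|M\|_{L^2(x/2,\,3x/2)}.$$

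*Proof.* Integrate by parts to move $P$ onto the kernel. Both terms then have the form
$$\int e^{-(i\xi'(y-x)+\ell(y-x')^2)/h}\,p(y)u(y)\,dy.$$
The amplitude $p$ is supported in $[x/2,3x/2]$ and extends holomorphically to $\Sigma\cap\{|y-x|<2ax\}$. It is bounded by a power of $x\langle\xi\rangle/h$. Also $x'=x+O(\theta x)$ and $\xi'=\xi+O(\theta)$.

Move the contour to $y+is(y)$, where $s$ has the given sign and $|s(y)|=b\,(ax-|y-x'|)_+$ with $b>0$ small. Since $\ell|s|\le b\langle\xi\rangle$, the exponential times $u$ is bounded by
$$M(y)\,e^{(-\ell(y-x')^2+\ell s^2-(\beta\langle\xi\rangle-C\theta)|s|)/h}\le M(y)\,e^{-(\ell(y-x')^2+\frac12\beta\langle\xi\rangle|s|)/h}.$$
The last bracket is at least $cx\langle\xi\rangle$: use its first term if $|y-x'|\ge ax/2$, and its second term otherwise. Cauchy–Schwarz finishes the proof. ∎

**Lemma 3.** *There is $c_0\in(0,1)$ such that $W_z^\pm\in\mathcal D$ whenever $z\in Z$ and $\operatorname{Im}z>-c_0\theta$. For $|\operatorname{Im}z|<c_0\theta$ it is holomorphic in $z$, and $\|W_z^\pm\|_{\mathcal D}\le C(h/\theta)^{1/2}$.*

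*Proof.* Let $|\operatorname{Im}z|<c_0\theta$. Note that $TW_z^+=0$ for $x\le0$.

Suppose $x\ge4R$ and $|\xi-\operatorname{Re}k|\ge2\eta$. By (8), Lemma 2 applies with $M=|f_+|$ and with $s$ of the sign of $\operatorname{Re}k-\xi$. Its gain beats the factors $e^{C\theta x/h}$ from (3) and (9). So this region contributes $O(1)$ to the norm.

On the rest of $\{x>0\}$, either $x\le C_0h/\theta$ or (G3) applies. Hence $e^{-F/h}\le Ce^{-c\theta x/h}$ there. For $x\le2^jh/\theta$, the transform involves $W_z^+(y)$ only for $y\le2^{j+1}h/\theta$. By (S1) and (9), a dyadic decomposition in $x$ bounds this contribution by
$$C\sum_{j\ge0}(2^jh/\theta)^{1/2}e^{(Cc_0-c)2^j}\le C(h/\theta)^{1/2},$$
provided $c_0$ is small.

The same bounds hold uniformly for $\gamma_\kappa W_z^+$, which for $\kappa>0$ is a holomorphic $\mathcal D$-valued function. By dominated convergence it tends to $W_z^+$ in norm as $\kappa\to0$. This gives membership and holomorphy.

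If $\operatorname{Im}z\ge c_0\theta$, then $f_+$ is bounded on the real half-line, and the same argument gives membership. ∎

Let $\mathcal U(t,s)$ be the unitary propagator of (1) on $L^2$. It is strongly continuous on $H^2$, as the Dyson series shows. When working on a compact time interval, we freeze $V$ before and after it, so that $\mathcal U$ is defined for all times.

**Lemma 4.** *Let $g\in H^2$ have compact support. Then $\mathcal U(t,s)g$ is continuous in $\mathcal D$ for $t\ge s$, and is a solution. There is $c_1>0$ such that, if $\operatorname{supp}g\subset J$,*
$$\|\mathcal U(s+\varepsilon\tau,s)g\|_{\mathcal H}\le C\big(1+e^{-c_1/\theta}\sqrt\tau\big)\|g\|_{L^2}\qquad(\tau\ge0).\tag{11}$$

*Proof.* Let $\operatorname{supp}g\subset J$ and put $w(\tau)=\mathcal U(s+\varepsilon\tau,s)g$. The region $F\ge0$ contributes at most $C\|g\|_{L^2}$ to the norm, by (S1) and unitarity. By (3) and (G2), what remains is the incoming part of $\operatorname{supp}G$. So let $x\ge h/(C_0\theta)$ and $-C_0\le\xi\le-3\eta$.

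For $\operatorname{Im}z=\omega>0$, put $\hat w_z=\int_0^\infty e^{i\tau z}w(\tau)\,d\tau$. On $(R,\infty)$ this is an $L^2$ solution of $(P-z)\hat w_z=0$, so it continues holomorphically to $\Sigma$. We claim that
$$|\hat w_z(y+i\sigma)|\le M(y)e^{2\eta\sigma/h}\quad(\sigma\ge0),\qquad\|M\|_{L^2(R,\infty)}\le C\|\hat w_z\|_{L^2}.$$

- If $|z|>\eta^2$, then $\hat w_z$ is a multiple of $f_+$, and (8) applies with $\operatorname{Re}k>0$.
- If $|z|\le\eta^2$, then $|V-z|\le2\eta^2$. The quantity $M=|\hat w_z|+|h\hat w_z'|/(2\eta)$ therefore grows at rate at most $2\eta/h$ along vertical lines. Its $L^2$ norm is controlled by the equation and interpolation.

Since $P\hat w_z=z\hat w_z$, Lemma 2 now gives
$$(1+|z|)\,|T(\gamma_\kappa\hat w_z)(x,\xi)|\le Ce^{-cx/h}\|\hat w_z\|_{L^2}.$$
By Plancherel and unitarity, $\int\|\hat w_z\|_{L^2}^2\,d\operatorname{Re}z=\pi\|g\|_{L^2}^2/\omega$. Fourier inversion and Cauchy–Schwarz, with $\omega=1/(1+\tau)$, yield
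$$|T(\gamma_\kappa w(\tau))(x,\xi)|\le C\sqrt{1+\tau}\;e^{-cx/h}\|g\|_{L^2}.\tag{12}$$
As $|F|\le C\theta x$ and $x/h\ge1/(C_0\theta)$, this proves (11).

For a general compact support, (12) holds for large $|x|$, and $F$ is bounded where $x$ is bounded. Since $w$ is continuous in $H^2$, dominated convergence shows that $\gamma_\kappa w\to w$ in the norm of $\mathcal D$, and that $\mathcal U(t,s)g$ is continuous in $\mathcal D$. By (S2) and the equation, it is $C^1$ in $\mathcal H$ as a function of $t$. ∎

**Uniqueness and Duhamel's formula** follow by the usual duality argument. Let $w\in C(\mathcal D)\cap C^1(\mathcal H)$ and $\rho=(\varepsilon D_t+P)w$. Given $g\in C_c^\infty$, let $v$ be the solution from Lemma 4 for the reversed family $P(t-\cdot)$, with $v(0)=g$. By symmetry,
$$\frac d{ds}\langle w(s),v(t-s)\rangle=\frac i\varepsilon\langle\rho(s),v(t-s)\rangle.$$
Taking $\rho=0$ shows that a solution is determined by its initial value. We may therefore write $\mathcal U(t,s)w_0$ for the solution with value $w_0\in\mathcal D$ at time $s$, whenever it exists. The same identity gives
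$$w(t)=\mathcal U(t,0)w(0)+\frac i\varepsilon\int_0^t\mathcal U(t,s)\rho(s)\,ds,\tag{13}$$
provided the solutions on the right exist and the integrand is continuous.

**Proposition 5.** *The solution $\mathcal U(t,s)W_z^\pm$ exists for all $t\ge s$ and is holomorphic in $|z-\mu(s)|<c_0\theta$. If $t-s\le\varepsilon e^{c_1/\theta}$ and $|z-\mu(s)|\le c_0\theta/4$, then*
$$\|\mathcal U(t,s)W_z^\pm\|_{\mathcal H}\le Ch/\theta.$$

*Proof.* Drop the sign, and put $\mu=\mu(s)$ and $\tau_0=(t-s)/\varepsilon$. By (10) and Lemmas 3 and 4, the solution is
$$X(z)=e^{-iz\tau_0}W_z-i\int_0^{\tau_0}e^{-iz\tau}\,\mathcal U(t,s+\varepsilon\tau)g_z\,d\tau.\tag{14}$$
This is holomorphic in $z$. If $\operatorname{Im}z<0$, then (11) gives
$$\|X(z)\|_{\mathcal H}\le C(h/\theta)^{1/2}+Ch/|\operatorname{Im}z|.$$

If $\operatorname{Im}z>0$, then $W_z\in H^2$ and $X(z)$ is its unitary evolution. Moreover,
$$W_z=(P(s)-z)^{-1}g_z=i\int_0^\infty e^{iz\tau}e^{-i\tau P(s)}g_z\,d\tau.$$
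With $V$ frozen before time $s$, this gives $X(z)=i\int_0^\infty e^{iz\tau}\,\mathcal U(t,s-\varepsilon\tau)g_z\,d\tau$. Since $e^{-c_1/\theta}\sqrt{\tau_0+\tau}\le C(1+\theta\tau)$, estimate (11) yields
$$\|X(z)\|_{\mathcal H}\le Ch\int_0^\infty e^{-\tau\operatorname{Im}z}(1+\theta\tau)\,d\tau.$$

Thus $\|X(z)\|_{\mathcal H}\le Ch\theta/|\operatorname{Im}z|^2$ on both sides of the real axis. On the circle $|z-\mu|=r:=c_0\theta/2$ we have $|r^2-(z-\mu)^2|=2r|\operatorname{Im}z|$. So $(r^2-(z-\mu)^2)^2X(z)$ has norm at most $Ch\theta r^2$ on that circle, and hence inside it by the maximum principle. For $|z-\mu|\le r/2$ this is the claimed bound. ∎

## 4. The resonance

Fix $t$ and suppress it. From now on $\|\cdot\|$ is the norm of $L^2(J)$.

Let $e_D$ be a real normalized eigenfunction of $P_D$ for $\mu$. Choose $\chi\in C_c^\infty(\operatorname{int}M;[0,1])$ equal to $1$ where $d(x,\partial O)\ge2s_0$. Put
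$$\varphi=\chi e_D/\|\chi e_D\|,\qquad r=(P-\mu)\varphi.$$

We use two forms of Agmon's estimate [DS, Chapter 6]. The first is $\|e^{d(\cdot,U)/h}e_D\|_{H_h^1(M)}\le Ce^{s_0/h}$, which gives
$$\|r\|+\|\varphi\|_{L^2(\operatorname{supp}r)}\le Ce^{-(S-3s_0)/h}.\tag{15}$$
The second says that, if $V-\operatorname{Re}z\ge c$ on a fixed neighbourhood of a compact set $B\subset O$, then
$$\|u\|_{H_h^1(B)}\le C\big(\|(P-z)u\|+e^{-c/h}\|u\|\big).\tag{16}$$

Let $\mathcal B_z$ be the space of $u\in H^2_{\rm loc}(\mathbb R)$ that are multiples of $f_\pm(\cdot,z)$ for $\pm x\ge R$. Equivalently, $u\in H^2(J)$ satisfies $hu'(R)=im(R,k)u(R)$ and the analogous condition at $-R$. Put
$$\Omega'=\{|z-\mu|<\delta/2,\ |\operatorname{Im}z|<\theta\}.$$

**Lemma 6.** *If $z\in\Omega'$, $u\in\mathcal B_z$ and $g=(P-z)u$, then*
$$\|u\|\le C(\delta^{-1}+h^{-1})\|g\|+C|\langle u,\varphi\rangle|,\qquad|u(\pm R)|\le Ch^{-1}\|g\|+Ce^{-c/h}\|u\|.\tag{17}$$

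*Proof.* Write $O=(x_-,x_+)$ and $E=\operatorname{Re}z$. On $[x_+,R]$ we have $E_0-V\ge0$, with equality only at $x_+$, where $V'<0$. So there are a large constant $C'$ and a small $\sigma>0$ such that, for small $\delta$ and $h$,
$$(e^{C'x}(E-V))'\ge c\quad\text{on }[x_+-\sigma,R].$$
We also arrange that $M\subset(x_-+2\sigma,x_+-2\sigma)$. Let $\zeta$ be a cut-off equal to $0$ for $x\le x_+-2\sigma$ and to $1$ for $x\ge x_+-\sigma$.

The set $B=\{x\in[x_-+\sigma,x_+-\sigma]:d(x,\partial O)\le2s_0\}$ lies in the barrier and contains the supports of $\zeta'$ and $\chi'$. Put
$$A=\|g\|+e^{-c/h}\|u\|,\qquad Y=\|u\|_{H_h^1(x_+-\sigma,R)}.$$
By (16), $\|u\|_{H^1_h(B)}\le CA$.

With $w=\zeta e^{C'x}$ we have the identity
$$\big[w\big(|hu'|^2+(E-V)|u|^2\big)\big]'=w'|hu'|^2+(w(E-V))'|u|^2-2w\operatorname{Re}\big(\bar u'\,(P-E)u\big).$$
Integrating it over $J$ gives $Y^2\le C|u(R)|^2+C\mathcal R$, where
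$$\mathcal R=A^2+h^{-1}\big(\|g\|+\theta(Y+A)\big)(Y+A).$$
The flux identity
$$\operatorname{Im}\int_J\zeta g\bar u=-h\operatorname{Re}m(R,k)\,|u(R)|^2+h^2\operatorname{Im}\int_J\zeta'u'\bar u-\operatorname{Im}z\int_J\zeta|u|^2$$
gives $|u(R)|^2\le C\mathcal R$. Since $\theta/h\le1/C_2$ is small, we conclude that
$$Y+|u(R)|\le Ch^{-1}\|g\|+Ce^{-c/h}\|u\|.$$
The same holds on the left.

Finally, $(P_D-z)\chi u=\chi g+[P,\chi]u$ has norm at most $CA$. The spectral gap gives $\|\chi u\|\le C\delta^{-1}A+|\langle u,\varphi\rangle|$. The regions we have estimated cover $J$. Add the estimates and absorb the term $C\delta^{-1}e^{-c/h}\|u\|$. ∎

Given $z\in\Omega'$, $g\in L^2(J)$ and $p\in\mathbb C$, consider the problem
$$(P-z)u=g+a\varphi,\qquad\langle u,\varphi\rangle=p,\qquad(u,a)\in\mathcal B_z\times\mathbb C.\tag{18}$$
By variation of constants this is a $3\times3$ linear system, holomorphic in $z$, for $a$ and two constants of integration.

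If $p=0$, pairing with $\varphi$ gives $a=\langle u,r\rangle-\langle g,\varphi\rangle$. Then (15) and (17) give
$$\|u\|\le C(\delta^{-1}+h^{-1})\|g\|,\qquad|a|\le C\|g\|.$$
So the system is injective, and (18) always has a unique solution.

Let $(u_z,a(z))$ be the solution for $g=0$ and $p=1$. Then $u_z-\varphi$ solves (18) with $g=-r$ and $p=0$. Pairing the equation for $u_z$ with $\varphi$ and using (15), we get
$$a(z)=\mu-z+\langle u_z,r\rangle=\mu-z+O(e^{-(2S-7s_0)/h}).\tag{19}$$
By (4) and Rouché's theorem, $a$ has exactly one zero $\lambda_0$ in $\Omega'$. This zero is simple, satisfies the bound in (a), and lies within $c_0\theta/8$ of $\mu$. By Lemma 3, $u_{\lambda_0}\in\mathcal D$ is an eigenfunction.

Conversely, let $z\in\Omega(t)$, $u\in\mathcal D$ and $(P-z)u=0$. Then $\langle u,(P-z)W_z^\pm\rangle=0$. Up to sign, this integral is $h^2$ times the Wronskian of $u$ and $f_\pm$. Hence $u\in\mathcal B_z$.

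If $\operatorname{Im}z>0$, then $u\in L^2$, so $u=0$ by self-adjointness. Otherwise $z\in\Omega'$, and uniqueness in (18) gives $u=pu_z$ with $p\,a(z)=0$. Thus $\lambda_0$ is the only eigenvalue in $\Omega(t)$, and its eigenspace is $\mathbb Cu_{\lambda_0}$.

For the dependence on $t$, freeze $\varphi$ at a time $t_0$. The system (18) is then smooth in $t$, and stays invertible near $(t_0,\lambda_0(t_0))$. By the implicit function theorem, $\lambda_0(t)$ is smooth and has a smooth eigenfunction near $t_0$.

## 5. The expansion

For $l\ge0$ put
$$\Phi_l^\pm(t)=\frac{\theta^{l+1}}{h\,l!}\,\partial_z^lW_z^\pm\Big|_{z=\lambda_0(t)},\qquad\Phi^\pm_{-1}=0.$$
Apply Cauchy's inequality on the disc of radius $c_0\theta/8$ about $\lambda_0$. Lemma 3 and (10) give
$$\|\Phi_l^\pm\|_{\mathcal D}\le C_l,\qquad(P-\lambda_0)\Phi_l^\pm=\theta\Phi_{l-1}^\pm+\theta g_l^\pm,\qquad\operatorname{supp}g_l^\pm\subset J,\quad\|g_l^\pm\|\le C_l.\tag{20}$$

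Let $\mathcal O_t$ be the space of finite sums
$$v=g+\sum_{l,\pm}b_l^\pm\Phi_l^\pm(t),\quad g\in L^2(J),\qquad\text{with norm}\quad\|v\|_*=\|g\|+\sum|b_l^\pm|.$$
The representation is unique, since (20) shows that the $\Phi_l^\pm$ are linearly independent outside $J$. Call the largest $l$ that occurs the *degree* of $v$. Constants below may depend on it.

We have $\|v\|_{\mathcal H}\le C\|v\|_*$, and hence $|\langle u,v\rangle|\le C\|u\|_*\|v\|_*$. By Lemma 4, Proposition 5 and Cauchy's inequality, every $v\in\mathcal O_s\cap\mathcal D$ is the initial value of a solution, and
$$\|\mathcal U(t,s)v\|_{\mathcal H}\le C\|v\|_*\qquad(0\le t-s\le\varepsilon e^{c_1/\theta}).\tag{21}$$

Call a family $v(t)\in\mathcal O_t$ of bounded degree *smooth* if $g$ and the $b_l^\pm$ are smooth in $t$. Its derivative is again such a family, because $\partial_t\Phi_l^\pm=(l+1)\theta^{-1}\lambda_0'\Phi_{l+1}^\pm$.

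Every $u\in\mathcal B_{\lambda_0}$ has degree $0$, with $b_0^\pm=(h/\theta)u(\pm R)$. So (17) and (4) give
$$\|u\|_*\le C\theta^{-1}\|(P-\lambda_0)u\|+C|\langle u,\varphi\rangle|.\tag{22}$$
In particular $\|u_{\lambda_0}-\varphi\|_*\le C\|r\|/\theta=o(1)$, and therefore $\langle u_{\lambda_0},u_{\lambda_0}\rangle=1+o(1)$.

Normalizing, and choosing the sign continuously, we obtain a smooth family $e(t)$ with
$$\langle e,e\rangle=1,\qquad\|e\|_*\le C,\qquad\langle e,\varphi\rangle\ne0.$$
There is no Jordan chain, since $(P-\lambda_0)u=e$ would give $\langle e,e\rangle=0$. This proves (a).

**Lemma 7.** *Let $v\in\mathcal O_t$ satisfy $\langle v,e\rangle=0$, and let $p\in\mathbb C$. There is a unique $u\in\mathcal D$ with $(P-\lambda_0)u=v$ and $\langle u,e\rangle=p$. It lies in $\mathcal O_t$, has degree at most $\deg v+1$, and satisfies*
$$\|u\|_*+\|u\|_{\mathcal D}\le C(\theta^{-1}\|v\|_*+|p|).$$
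*If $v$ and $p$ are smooth in $t$, then $u$ is a smooth family and is smooth in $\mathcal D$.*

*Proof.* Uniqueness follows from (a). Let $b_l^\pm$ be the coefficients of $v$, and put $u_1=\theta^{-1}\sum b_l^\pm\Phi_{l+1}^\pm$. By (20), $v-(P-\lambda_0)u_1$ is supported in $J$ and has norm at most $C\|v\|_*$.

Solve (18) at $z=\lambda_0$ with this right side and $\langle u_0,\varphi\rangle=0$. Then $(P-\lambda_0)(u_0+u_1)=v+a\varphi$, and pairing with $e$ gives $a=0$. By (22), $\|u_0+u_1\|_*\le C\theta^{-1}\|v\|_*$. Add a multiple of $e$ to obtain $u$.

The compactly supported part $g$ of $u$ lies in $H^2(\mathbb R)$. By the equation and (20), $\|g\|_{H_h^2}\le C(\|v\|_*+\|u\|_*)$. This gives the bound in $\mathcal D$. Smoothness follows by making the construction with $\varphi$ locally frozen. ∎

*Proof of (b).* Pairing (5) with $e$ forces $\lambda_j=\langle D_t\nu_{j-1},e\rangle$. With this choice, Lemma 7 solves (5) uniquely, for each $j$ in turn. In particular $\lambda_1=\frac12D_t\langle e,e\rangle=0$.

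We prove (6), together with $\|\partial_t^k\nu_j\|_*\le C\theta^{-n}$, by induction on $n=2j+k$. The bounds for $e$, when $n=0$, are Lemma 7 with $v=0$ and $p=1$.

For $n\ge1$, apply $\partial_t^k$ to (5), or to $(P-\lambda_0)e=0$ if $j=0$. This gives
$$(P-\lambda_0)\partial_t^k\nu_j=(\partial_t^k\lambda_j)e+v,$$
where $v$ is a linear combination of the terms
$$\partial_t^{k+1}\nu_{j-1}\ \ (j\ge1),\qquad(\partial_t^qV)\,\partial_t^{k-q}\nu_j\ \ (q\ge1),\qquad(\partial_t^q\lambda_i)\,\partial_t^{k-q}\nu_{j-i}\ \ (0<2i+q<n).$$
Multiplication by $\partial_t^qV$ is bounded on $L^2(J)$ and annihilates every $\Phi_l^\pm$. So the induction hypothesis gives $\|v\|_*\le C\theta^{1-n}$. Pairing with $e$ gives $|\partial_t^k\lambda_j|\le C\theta^{1-n}$.

Since $\langle\nu_j,e\rangle$ is constant in $t$, Leibniz's rule and the induction hypothesis give $|\langle\partial_t^k\nu_j,e\rangle|\le C\theta^{-n}$. Lemma 7 completes the induction. ∎

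## 6. The adiabatic estimate

*Proof of (c).* Since $u^{(N)}(0)\in\mathcal O_0\cap\mathcal D$, the solution $u$ exists and is unique.

Put $A(t)=\exp(-\frac i\varepsilon\int_0^t\lambda^{(N)})$. By (5), $(\varepsilon D_t+P)u^{(N)}=A\rho$, where
$$\rho=\varepsilon^{N+1}D_t\nu_N-\sum_{\substack{i,j\le N\\ i+j>N}}\varepsilon^{i+j}\lambda_i\nu_j\ \in\ \mathcal O_t\cap\mathcal D.$$
The bounds just proved and $\varepsilon\le\theta^2$ give $\|\rho\|_*\le C\varepsilon\beta$, with $\beta=\varepsilon^N\theta^{-2N-1}$.

Let $y(t)=\|u(t)-u^{(N)}(t)\|_{\mathcal H}$ for $0\le t\le\varepsilon e^{c_1/\theta}$. By (21), $\|u(t)\|_{\mathcal H}\le C$. Since $A=\langle u^{(N)},e\rangle$, it follows that $|A|\le C(1+y)$.

By Lemma 4 and (14), $\mathcal U(t,s)\rho(s)$ is continuous in $s$. So (13) and (21) give
$$y(t)\le\frac C\varepsilon\int_0^t|A(s)|\,\|\rho(s)\|_*\,ds\le C\beta\int_0^t(1+y(s))\,ds.$$
Gronwall's inequality gives $y(t)\le e^{C\beta t}-1$, which is (7). ∎

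**Remark.** The estimates use no $x$-derivatives of $V$ near the well. The proof therefore also covers the $h$-dependent square well of width $2h$ described at the end of [HMS]. There the derivatives $\partial_t^kV$ are uniformly bounded and Agmon's estimates still hold. Continuity of $\mathcal U$ on $H^2$ then follows from Kato's theorem for self-adjoint families with a common domain [K].
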